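# Hessence: No Q-balls in General Relativity, and the Cost of a Phantom Phase

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hessence is a scalar field with an internal $SO(1,1)$ symmetry whose equation of state can cross $w=-1$. It was argued to avoid Q-balls by a linear analysis that neglects gravity and requires $\dot\theta^2+V''\ge0$. We prove a nonlinear statement in general relativity. For every non-negative potential, hessence has no regular, strictly stationary, asymptotically flat charged soliton. No spatial symmetry is assumed, and rotation and non-trivial topology are allowed. We then show that the linear criterion does not imply stability. For every potential, short-wavelength cosmological perturbations change by a factor $e^{|\Delta\theta|}$ on top of the usual redshift, where $\Delta\theta$ is the distance travelled along the symmetry orbit. For any prescribed expansion history we bound $|\Delta\theta|$ from below, and construct potentials that attain the bound asymptotically. The phantom generalized Chaplygin gas is realized exactly at all late times, with bounded amplification, if and only if its exponent satisfies $\beta\ge1$.

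## 1 Introduction

Baryon acoustic oscillation data, combined with supernovae and the microwave background, favour a dark energy whose equation-of-state parameter $w$ was below $-1$ in the past and is above $-1$ today [1]. A single minimally coupled scalar with a first-derivative Lagrangian cannot make this transition stably [2]. Quintom models make it by combining a canonical field with a phantom field [3].

Wei, Cai and Zeng [4] joined the two fields into one, the hessence, by imposing an internal hyperbolic symmetry. The symmetry gives a conserved charge. For an ordinary complex field, such a charge allows the condensate to break into Q-balls [5], which spoils it as dark energy [6]. Ref. [4] argued that hessence escapes this problem when $\dot\theta^2+V''\ge0$. The argument is linear, keeps the amplitude constant, and neglects expansion and metric perturbations. The same paper found an approximate late-time correspondence with the Chaplygin gas.

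Later work studied late-time attractors [7] and the numerical reconstruction of the potential [8, 9]. Perturbations were shown to remain finite at the crossing [8], and have been computed numerically in related quintom models [10]. To our knowledge, it has not been decided whether hessence solitons exist.

The available no-soliton theorems do not decide it. Lichnerowicz's vacuum theorem [11] has been extended to canonical scalars that are invariant under the time translation [12, 13, 14], and to a canonical shift-symmetric scalar linear in time [15]. A charged hessence configuration depends on time, and its energy density can be negative. Either feature can produce solitons. Time dependence gives boson stars [16], while phantom fields give negative-mass lumps and wormholes [17].

In this paper we settle the question for strictly stationary configurations. Section 2 fixes the notation. Section 3 proves that there is no charged soliton for any $V\ge0$, with gravity included, and gives a necessary and sufficient condition without gravity. Section 4 identifies an oscillatory growth of perturbations that the criterion of [4] misses, and determines how small it can be made. Section 5 treats the generalized Chaplygin gas exactly. Section 6 contains a summary and open questions.

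## 2 Hessence

### 2.1 Null variables

We use the signature $(+,-,-,-)$ and put $\kappa=8\pi G=M_{pl}^{-2}$. The Lagrangian density of [4] is

$$
\mathcal L_h=\tfrac12(\partial\phi_1)^2-\tfrac12(\partial\phi_2)^2-V(\phi),\qquad \phi^2=\phi_1^2-\phi_2^2\ge0 . \tag{1}
$$

The inequality is part of the definition of hessence. The opposite region describes a different model, the "hantom" [8]. We take $V$ smooth for $\phi>0$. If $\phi$ is allowed to vanish, we take $V$ to be a smooth function of $\phi^2$.

In terms of $u=\phi_1+\phi_2$ and $v=\phi_1-\phi_2$,

$$
\mathcal L_h=\tfrac12\,\partial_\mu u\,\partial^\mu v-V(\phi),\qquad uv=\phi^2 , \tag{2}
$$

and the field equations are

$$
\Box u+M^2u=0,\qquad \Box v+M^2v=0,\qquad M^2\equiv V'(\phi)/\phi . \tag{3}
$$

The internal symmetry is the boost $u\to e^{\alpha}u$, $v\to e^{-\alpha}v$. Where $\phi>0$ we have $u=\phi e^{\theta}$ and $v=\phi e^{-\theta}$, up to a common sign. The kinetic term then reads $\frac12[(\partial\phi)^2-\phi^2(\partial\theta)^2]$.

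### 2.2 Homogeneous solutions

In a flat FRW universe containing hessence and dust,

$$
Q=a^3\phi^2\dot\theta=\text{const},\qquad \rho_h+p_h=\dot\phi^2-\phi^2\dot\theta^2,\qquad \rho_h-p_h=2V , \tag{4}
$$

$$
\ddot\phi+3H\dot\phi+\frac{Q^2}{a^6\phi^3}+V'=0 . \tag{5}
$$

A phantom phase, $\rho_h+p_h<0$, therefore needs $Q\neq0$. The variable $\theta$ is then monotonic.

## 3 Absence of Q-balls

### 3.1 Stationary configurations

Consider a smooth spacetime $\mathbb R\times\Sigma$ with an everywhere timelike Killing vector $\partial_t$. Its metric can be written

$$
ds^2=e^{2\psi}(dt+\mathcal A_i dx^i)^2-e^{-2\psi}\gamma_{ij}dx^idx^j . \tag{6}
$$

The one-form $\mathcal A$ describes rotation, and we put $F=d\mathcal A$.

We assume that $\Sigma$ is connected, has no boundary, and consists of a compact set and finitely many asymptotically flat ends. On each end, $\gamma_{ij}-\delta_{ij}$, $\psi-\text{const}$ and $\mathcal A_i$ are $O(r^{-\tau})$ with $\tau>1/2$. Their first and second derivatives fall off faster by one and two powers of $r$.

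As for an ordinary Q-ball [5], the smooth field moves uniformly along its symmetry orbit:

$$
u(t,x)=e^{\omega t}u(x),\qquad v(t,x)=e^{-\omega t}v(x),\qquad uv\ge0,\qquad \omega\ne0 . \tag{7}
$$

Zeros of $\phi$ are allowed, so excited states are included. We impose no fall-off on the field.

For the rest of this section $u$ and $v$ denote the spatial profiles, and indices are moved with $\gamma$. Define

$$
D u=du-\omega\mathcal A u,\qquad Dv=dv+\omega\mathcal Av,
$$

$$
K_{ij}=D_{(i}u\,D_{j)}v,\qquad J=\tfrac12(v\,Du-u\,Dv),\qquad W=e^{-2\psi}V+\tfrac12\omega^2e^{-4\psi}\phi^2 . \tag{8}
$$

The standard stationary reduction of the Einstein–Hilbert action [18], together with (2), gives

$$
\int\!\sqrt\gamma\,\Big[\frac1{2\kappa}\Big(R-2|d\psi|^2+\tfrac14e^{4\psi}F_{ij}F^{ij}\Big)-\tfrac12K^i{}_i-W\Big].
$$

Varying $\mathcal A$ and $\gamma$ gives the following components of the Einstein equations:

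$$
\nabla_i\big(e^{4\psi}F^{ij}\big)=-2\kappa\omega J^j , \tag{9}
$$

$$
R_{ij}(\gamma)=2\,\partial_i\psi\,\partial_j\psi+\tfrac12e^{4\psi}f_if_j+\kappa\big(K_{ij}+2W\gamma_{ij}\big), \tag{10}
$$

where $f_i=\frac12\epsilon_{ijk}F^{jk}$.

On the open set where $\phi>0$, put $\vartheta=\frac12\ln(u/v)$ and $\mathcal B=d\vartheta-\omega\mathcal A$. There

$$
J=\phi^2\mathcal B,\qquad K_{ij}=\partial_i\phi\,\partial_j\phi-\phi^2\mathcal B_i\mathcal B_j . \tag{11}
$$

At a zero of $\phi$ there are two cases.

- If $u=v=0$, then $J=0$ and $K_{ij}=\frac12\partial_i\partial_j(uv)$. This matrix is non-negative because $uv$ has a minimum there.
- If $u\neq0$ and $v=0$, then $v=\phi^2/u$ has one sign nearby. Hence $dv=0$, and $J$ and $K_{ij}$ both vanish. The same holds with $u$ and $v$ exchanged.

Thus

$$
J=0\quad\text{and}\quad K_{ij}\ge0\qquad\text{wherever }\phi=0 . \tag{12}
$$

When $V\ge0$, the only negative term in (10) is $-\kappa\phi^2\mathcal B_i\mathcal B_j$. We now show that it vanishes.

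### 3.2 An identity for the current

Suppose that $\nabla\cdot J=0$, that $J=o(r^{-2})$, and that $J\cdot\mathcal A$ is integrable. We claim that

$$
\int_{\phi>0}\phi^2|\mathcal B|^2=-\omega\int J\cdot\mathcal A . \tag{13}
$$

Formally this is the statement $\int J\cdot d\vartheta=0$. It needs proof because $\vartheta$ may diverge at infinity and at the zeros of $\phi$.

A smooth non-negative function $s$ satisfies $|ds|^2\le Cs$ on compact sets, by Taylor's formula. Taking $s=\phi^2$ shows that $|d\phi|$ is locally bounded. Since $K^i{}_i$ is smooth, (11) shows that $\phi|\mathcal B|$ is locally bounded too.

Introduce three cutoffs.

- $T_n(\vartheta)$ is $\vartheta$ truncated to the interval $[-n,n]$.
- $\chi_\epsilon=\chi(\phi/\epsilon)$, where $\chi$ increases smoothly from $0$ on $[0,1]$ to $1$ on $[2,\infty)$.
- $\zeta_R=1-\chi(r/R)$ on the ends, and $\zeta_R=1$ on the compact part.

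Their product is Lipschitz and has compact support in $\{\phi>0\}$. Testing $\nabla\cdot J=0$ with it gives

$$
0=\int_{|\vartheta|<n}\!\zeta_R\chi_\epsilon\big(\phi^2|\mathcal B|^2+\omega J\cdot\mathcal A\big)+\int T_n\,\zeta_R\,J\cdot d\chi_\epsilon+\int T_n\,\chi_\epsilon\,J\cdot d\zeta_R . \tag{14}
$$

The second integrand is supported where $\epsilon<\phi<2\epsilon$, and is bounded by $Cn\,\zeta_R\,\phi|\mathcal B|\,|d\phi|$. By dominated convergence its integral tends to zero as $\epsilon\to0$. The third integral is bounded by $CnR^{-1}\int_{R<r<2R}|J|$, which tends to zero as $R\to\infty$.

Take the limits $\epsilon\to0$, $R\to\infty$ and $n\to\infty$ in that order. In the first integral, use monotone convergence for $\phi^2|\mathcal B|^2$ and dominated convergence for $J\cdot\mathcal A$. Since $J=0$ where $\phi=0$, this proves (13).

### 3.3 Self-gravitating configurations

Because $\omega\neq0$, Eq. (9) implies $\nabla\cdot J=0$ and $J=O(r^{-2-\tau})$. Then $J\cdot\mathcal A=O(r^{-2-2\tau})$ is integrable, and (13) applies.

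Contract (9) with $\mathcal A_j$ and integrate by parts. The boundary terms are $O(r^{1-2\tau})$ and vanish in the limit, so

$$
\tfrac12\int e^{4\psi}F_{ij}F^{ij}=2\kappa\omega\int J\cdot\mathcal A .
$$

Combining this with (13) gives

$$
\tfrac12\int e^{4\psi}F_{ij}F^{ij}+2\kappa\int_{\phi>0}\phi^2|\mathcal B|^2=0 . \tag{15}
$$

Hence $F=0$ and $J=0$. For any potential, the configuration cannot rotate. By (11) and (12), $K_{ij}\ge0$ everywhere.

Now let $V\ge0$. Equation (10) gives

$$
R_{ij}(\gamma)\ \ge\ 2\,\partial_i\psi\,\partial_j\psi+\kappa\big(2e^{-2\psi}V+\omega^2e^{-4\psi}\phi^2\big)\gamma_{ij}\ \ge\ 0 . \tag{16}
$$

We use the Bishop–Gromov theorem [19]. On a complete three-manifold with non-negative Ricci curvature, the ratio $\mathrm{vol}\,B(x,R)/(\frac43\pi R^3)$ is non-increasing in $R$ and at most one. If it equals one for all $R$, the manifold is Euclidean space.

The metric $\gamma$ is complete. For any $\epsilon>0$ and large $R$, the ball $B(x,R)$ contains a coordinate region $r_0<r<(1-\epsilon)R$ of an asymptotically flat end. The limit of the volume ratio is therefore at least one, and $(\Sigma,\gamma)$ is Euclidean space.

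Equation (16) now forces $\phi=0$ and $d\psi=0$. The closed form $\mathcal A$ is exact on $\mathbb R^3$ and can be absorbed into $t$. We have proved our main result.

> **Result I.** *Let $V\ge0$. Every solution of the Einstein–hessence equations of the form (6), (7), with the stated asymptotics, has $\phi\equiv0$ and vanishing charge, and is Minkowski spacetime. If $\phi=0$ is not allowed, or if $V(0)>0$, there is no such solution.*

This excludes Q-balls, boson stars and charged wormholes, of any shape and any strength of gravitational field.

A staticity identity followed by a rigidity argument is the strategy of Lichnerowicz [11]. The metric $\gamma$ and Ricci comparison are also established tools for this kind of problem [14]. What is special to hessence is that the phantom sign helps in both steps. For an ordinary complex field, the second term of (15) and the $\omega^2$ term of (16) have the opposite sign, and boson stars exist. No positive mass theorem is needed here.

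The condition $\omega\ne0$ cannot simply be dropped. Take $V=0$, let $\phi_2$ be the bounded phantom field of the Ellis–Bronnikov wormhole [20], and let $\phi_1$ be a constant larger than $\sup|\phi_2|$. This is a hessence solution with $\omega=0$ and $J\sim r^{-2}$.

If $\omega=0$ and one assumes $J=o(r^{-2})$, the proof goes through, with $\nabla\cdot J=0$ supplied by (3). The conclusion is then flat spacetime with $\phi$ constant.

### 3.4 The criterion without gravity

In Minkowski space the condition can be made necessary and sufficient. We can also include lumps inside a charged condensate. Let $\phi\to\phi_\infty\ge0$ at infinity, and put

$$
V_\omega(\phi)=V(\phi)+\tfrac12\omega^2\phi^2 .
$$

Call a solution of the form (7) *localized* if $J=o(r^{-2})$ and if $K^i{}_i$ and $V_\omega(\phi)-V_\omega(\phi_\infty)$ are integrable.

Equation (13) with $\mathcal A=0$ gives $\mathcal B=0$, so again $K_{ij}\ge0$. The spatial stress

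$$
K_{ij}-\delta_{ij}\big[\tfrac12K^l{}_l+V_\omega(\phi)-V_\omega(\phi_\infty)\big]
$$

is conserved and integrable. Its trace therefore integrates to zero, which is Derrick's identity [21]:

$$
\int\Big[\tfrac12K^i{}_i+3\big(V_\omega(\phi)-V_\omega(\phi_\infty)\big)\Big]=0 . \tag{17}
$$

If $\phi_\infty$ is a global minimum of $V_\omega$, then $K_{ij}=0$ and $\phi$ is constant.

For the converse we use a theorem of Berestycki and Lions [22]. Let $g$ be continuous and odd, with $g(\xi)/\xi\to-m^2<0$ as $\xi\to0$. Suppose that $g$ vanishes for large $\xi$ and that $\int_0^{\xi_0}g>0$ for some $\xi_0>0$. Then $-\Delta\xi=g(\xi)$ has a positive radial solution on $\mathbb R^3$ that decays exponentially, together with its derivatives.

Suppose that $\phi_\infty$ is a non-degenerate local minimum of $V_\omega$, and that a strictly lower global minimum is attained at a critical point $\phi_*$. Put $s=\mathrm{sgn}(\phi_*-\phi_\infty)$ and $\xi_0=|\phi_*-\phi_\infty|$. Take $g(\xi)=-sV_\omega'(\phi_\infty+s\xi)$ on $[0,\xi_0]$, and $g=0$ beyond $\xi_0$.

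The theorem applies, and the maximum principle gives $\xi\le\xi_0$. Then $\phi=\phi_\infty+s\xi$ and $\theta=\omega t$ solve (3).

> **Result II.** *Without gravity, there is no localized solution with non-constant $\phi$ if $\phi_\infty$ is a global minimum of $V_\omega$. If $\phi_\infty$ is a non-degenerate local minimum and $V_\omega$ attains its infimum at a critical point, this condition is also necessary for the absence of such solutions.*

In particular, let $V$ be bounded below, with $V(0)=0$ and $V''(0)\ge0$. Then Q-balls in the vacuum $\phi=0$ exist for some $\omega\neq0$ if and only if $V$ is negative somewhere. The hypothesis of Result I is thus optimal in the non-gravitating limit.

The condition $\omega^2+V''\ge0$ of [4], imposed at all $\phi$, says that $V_\omega$ is convex. It is a special case of Result II. The potential $V\propto\phi^2(\mu^2-\phi^2)^2$ violates it for small $\omega$ and still has no Q-balls.

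## 4 Growth of perturbations

### 4.1 The dispersion relation

The absence of solitons does not make the condensate stable. For constant $\phi$, with gravity and expansion neglected, modes proportional to $e^{\Gamma t+i\mathbf k\cdot\mathbf x}$ obey Eq. (41) of [4]:

$$
\Gamma^4+(2k^2+V''-3\dot\theta^2)\,\Gamma^2+k^2(k^2+V''+\dot\theta^2)=0 . \tag{18}
$$

The criterion of [4] comes from locating the wavenumber at which $\Gamma^2$ passes through zero. It does not detect complex roots.

As a quadratic in $\Gamma^2$, Eq. (18) has discriminant

$$
(V''-3\dot\theta^2)^2-16k^2\dot\theta^2 .
$$

If $\dot\theta\ne0$, this is negative for all $k>|V''-3\dot\theta^2|/(4|\dot\theta|)$. All these wavenumbers have a growing mode, and at large $k$

$$
\Gamma=\pm ik\pm|\dot\theta|+O(1/k), \tag{19}
$$

whatever the potential. We next show that this growth survives when the approximations are removed.

### 4.2 Relativistic perturbations

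Let the background be any smooth solution with $\phi>0$ on $[t_i,t_f]$. In the Newtonian gauge [23],

$$
ds^2=(1+2\Psi)dt^2-a^2(1-2\Psi)d\mathbf x^2 .
$$

Write the dust velocity as $\partial_\mu(t+\sigma)$. A Fourier mode satisfies

$$
\ddot{\delta u}+3H\dot{\delta u}+\frac{k^2}{a^2}\delta u+\delta(M^2u)=4\dot u\dot\Psi-2M^2u\Psi , \tag{20}
$$

the same equation with $u$ and $v$ exchanged, and

$$
\dot\Psi+H\Psi=\frac\kappa2\Big[\tfrac12(\dot u\,\delta v+\dot v\,\delta u)+\rho_m\sigma\Big],\qquad\dot\sigma=\Psi . \tag{21}
$$

This system is closed. The $00$ Einstein equation,

$$
\frac{k^2}{a^2}\Psi+3H(\dot\Psi+H\Psi)=-\frac\kappa2(\delta\rho_h+\delta\rho_m),\qquad
\delta\rho_h=\tfrac12(\dot u\,\dot{\delta v}+\dot v\,\dot{\delta u})-\dot u\dot v\,\Psi+\delta V , \tag{22}
$$

determines $\delta\rho_m$. The remaining equations follow from the Bianchi identity. For $k\ne0$, its spatial part gives the trace of the $ij$ equation, and its time part gives the continuity equation of the dust.

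Let $\eta=\int_{t_i}^tdt/a$, $X=a\,\delta u$ and $Y=a\,\delta v$. Eliminating $\dot\Psi$ with (21), we obtain

$$
\partial_\eta^2X+k^2X=R_X,\qquad \partial_\eta^2Y+k^2Y=R_Y .
$$

Here $R_X$, $R_Y$, $\partial_\eta\Psi$ and $\partial_\eta\sigma$ are linear combinations of $X,Y,\Psi,\sigma$. Their coefficients are smooth and *independent of $k$*.

For constants $c_\pm$, choose the initial data

$$
X_i=a_ie^{\theta_i}c_+,\qquad Y_i=a_ie^{-\theta_i}c_-,\qquad \partial_\eta(X,Y)=-ik(X,Y),\qquad\sigma=\delta\rho_m=0 .
$$

For large $k$, Eq. (22) then fixes $\Psi(t_i)=O(1/k)$. Duhamel's formula reads

$$
X(\eta)=X_ie^{-ik\eta}+\frac1k\int_0^\eta\sin k(\eta-s)\,R_X(s)\,ds , \tag{23}
$$

and similarly for $Y$. By Gronwall's inequality, $X,Y,\Psi,\sigma$ are bounded on $[t_i,t_f]$, uniformly in large $k$. Hence $X=X_ie^{-ik\eta}+O(1/k)$ and $\partial_\eta X=-ikX+O(1)$, and likewise for $Y$.

Equation (21) is now a linear system for $(\Psi,\sigma)$. Its source is a smooth multiple of $e^{-ik\eta}$ plus $O(1/k)$. Variation of constants and one integration by parts give $\Psi,\sigma=O(1/k)$.

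Finally, $\delta u=e^{\theta}(\delta\phi+\phi\,\delta\theta)$ and $\delta v=e^{-\theta}(\delta\phi-\phi\,\delta\theta)$. We obtain the following.

> **Result III.** *For every potential, every such background and all large $k$, the full linearized equations have solutions with*
>
> $$\delta\phi\pm\phi\,\delta\theta=c_\pm\,\frac{a_i}{a}\,e^{\mp(\theta-\theta_i)}\,e^{-ik\eta}+O(1/k), \tag{24}$$
>
> *uniformly on $[t_i,t_f]$. For one of the two polarizations, $|\delta\phi(t_f)/\delta\phi(t_i)|$ tends as $k\to\infty$ to*
>
> $$\mathcal G=\frac{a_i}{a_f}\,e^{|\Delta\theta|},\qquad\Delta\theta=\theta(t_f)-\theta(t_i). \tag{25}$$

This growth is not an artefact of the variables, because $\delta\phi$ is invariant under the internal boost. It also enters the energy density, since (22) gives

$$
\delta\rho_h=-\frac{ik}{2a}\Big[(\dot\phi+\phi\dot\theta)(\delta\phi-\phi\,\delta\theta)+(\dot\phi-\phi\dot\theta)(\delta\phi+\phi\,\delta\theta)\Big]+O(1).
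$$

Neither coefficient $\dot\phi\pm\phi\dot\theta$ vanishes during a phantom phase.

The mechanism is simple. Short waves propagate freely in the variables $(u,v)$, while the background is boosted relative to them. For an ordinary complex field the boost would be a rotation, and the exponentials in (24) would be pure phases.

### 4.3 The least growth allowed by an expansion history

Prescribe smooth functions $a,\rho_h,p_h$ on $[t_i,t_f]$ that satisfy the Friedmann and conservation equations. They may cross $w=-1$ any number of times. By a *realization* we mean a potential and a hessence solution with $\phi>0$ that reproduce these functions exactly. Write $\bar\phi=\max\phi$.

With $[x]_+=\max(x,0)$, define

$$
P=\sqrt{[-\rho_h-p_h]_+},\qquad S=\int\!\sqrt{[\rho_h+p_h]_+}\,dt,\qquad \mathcal T=\int\frac{dt}{a^3},
$$

$$
q_*=\max(a^3P),\qquad L=\int P\,dt,\qquad L_*=q_*\mathcal T\ \ge L . \tag{26}
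$$

All these quantities depend only on the history.

*Lower bounds.* Equation (4) gives $\phi|\dot\theta|\ge P$. Since $\theta$ is monotonic, $|\Delta\theta|\ge L/\bar\phi$.

Charge conservation gives a second bound. Evaluating $|Q|=a^3\phi\cdot\phi|\dot\theta|$ where $a^3P$ is largest shows that $|Q|\ge q_*\phi_{\min}$. Therefore

$$
|\Delta\theta|=|Q|\int\frac{dt}{a^3\phi^2}\ \ge\ \frac{L_*\phi_{\min}}{\bar\phi^2}.
$$

Equation (4) also gives $|\dot\phi|\le\phi|\dot\theta|+\sqrt{[\rho_h+p_h]_+}$. Integrating, we find $\phi_{\min}\ge\bar\phi(1-|\Delta\theta|)-S$. Substituting this above and solving for $|\Delta\theta|$ yields

$$
|\Delta\theta|\ \ge\ \max\left\{\frac{L}{\bar\phi},\ \frac{L_*\,(1-S/\bar\phi)}{\bar\phi+L_*}\right\}. \tag{27}
$$

*Realizations.* We use the reconstruction equation of [8, 9], with a charge chosen so that its solution exists on the whole interval. Fix $q>q_*$, put $D=2q\mathcal T+S$, and take any $\bar\phi>2D$. Set $Q=q\bar\phi$ and solve

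$$
\dot\phi=-\sqrt{\frac{Q^2}{a^6\phi^2}+\rho_h+p_h},\qquad\phi(t_i)=\bar\phi . \tag{28}
$$

While $0<\phi\le\bar\phi$, the radicand is at least $(q^2-q_*^2)/a^6>0$. While $\phi\ge\bar\phi/2$, we also have $|\dot\phi|\le2q/a^3+\sqrt{[\rho_h+p_h]_+}$.

It follows that $\phi\ge\bar\phi-D>\bar\phi/2$ throughout. The solution thus exists on the whole interval, is smooth, and has $\dot\phi<0$.

Define $V(\phi(t))=\frac12(\rho_h-p_h)$ and $\dot\theta=Q/(a^3\phi^2)$. Then (4) holds. The conservation equation is $\dot\phi$ times (5), so (5) holds as well. For this realization,

$$
|\Delta\theta|\le\frac{q\,\mathcal T\,\bar\phi}{(\bar\phi-D)^2}. \tag{29}
$$

Let $\bar\phi\to\infty$ and then $q\to q_*$, and compare with (27).

> **Result IV.** *Every smooth history on a finite interval has exact hessence realizations, and all of them obey (27). The infimum of $|\Delta\theta|$ over realizations with given $\bar\phi$ satisfies*
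>
> $$\lim_{\bar\phi\to\infty}\bar\phi\,\inf|\Delta\theta|=L_* . \tag{30}$$

If $p_h<\rho_h$, the constructed potential is positive on the range traversed by the field. It can then be extended to a non-negative potential, to which Result I applies.

In an expanding universe,

$$
L=M_{pl}\int\sqrt{3\Omega_h[-1-w]_+}\;d\ln a ,
$$

where $\Omega_h>0$ is the hessence density fraction. Thus (27) ties the field amplitude to observable quantities, much as the Lyth bound does in inflation [24].

For example, suppose that $\Omega_h\ge0.1$ and $w\le-1.1$ during half an e-fold. Then $L\ge0.0866\,M_{pl}$. Every realization with $\bar\phi\le10^{-3}M_{pl}$ has $\mathcal G>e^{86}$ over that period, whatever its potential. On the other hand, a sufficiently large amplitude makes $|\dot\theta|<H$ in (28), and then the short waves decay.

## 5 Hessence and the generalized Chaplygin gas

The generalized Chaplygin gas [25] has $p=-A/\rho^{\beta}$ with $A,\beta>0$. Its phantom branch is

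$$
\rho_h=\big[A-Ba^{-3(1+\beta)}\big]^{1/(1+\beta)},\qquad B>0 . \tag{31}
$$

Ref. [4] matched this branch for $\beta=1$, neglecting $\dot\phi^2$. Result IV already gives an exact match on any finite interval with $\rho_h>0$, for every $\beta$. We now consider all $t\ge t_i$ in an expanding, hessence-dominated universe with $\rho_h(t_i)>0$.

The Hubble rate lies between two positive constants. Hence $\mathcal T(t)=\int_t^\infty dt'/a^3$ lies between two positive multiples of $a^{-3}$. Moreover $S=0$, and

$$
a^3P=\sqrt B\;a^{3(1-\beta)/2}\rho_h^{-\beta/2}. \tag{32}
$$

If $\beta\ge1$, the supremum $q_*$ of (32) is finite. The construction (28) then works on the whole half-line, and gives a potential that is smooth on the range traversed by the field. It has $|\dot\theta|\le4q/(a^3\bar\phi)$, which is below $H$ at all times if $\bar\phi$ is large. Thus $\mathcal G\le1$.

If $\beta<1$, the quantity (32) diverges. In any realization, $\phi\le|Q|/(a^3P)\to0$.

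In a phantom phase $|\dot\phi|\le\phi|\dot\theta|$, so $|d\phi^2/dt|\le2|Q|/a^3$. Integrating from $t$ to infinity gives $\phi^2\le2|Q|\,\mathcal T(t)$. Therefore

$$
|\dot\theta|\ge\frac1{2a^3\mathcal T}=-\frac12\frac{d\ln\mathcal T}{dt},\qquad
\mathcal G\ge\frac{a_i}{a}\sqrt{\frac{\mathcal T(t_i)}{\mathcal T(t)}}\ge c\,a^{1/2}, \tag{33}
$$

with a constant $c>0$.

> **Result V.** *The history (31) has an exact hessence realization for all $t\ge t_i$ with bounded $\mathcal G$ if and only if $\beta\ge1$. For $\beta<1$, $\mathcal G$ grows at least as $a^{1/2}$ in every realization.*

## 6 Summary and discussions

We have replaced the linear Q-ball criterion for hessence by a nonlinear theorem. For any non-negative potential there is no strictly stationary, asymptotically flat charged soliton, with gravity included and without any spatial symmetry. Without gravity, the condition is sharp.

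The sign that excludes these solitons also amplifies short waves, by the factor (25). For a given expansion history, the least possible value of $|\Delta\theta|$ is asymptotically $L_*/\bar\phi$. A hessence model with a phantom phase should therefore be tested against (27), and not only against the sign of $\dot\theta^2+V''$.

Result I treats isolated objects, for which the asymptotic vacuum energy is neglected. Results III–V concern classical linear perturbations, with the limit $k\to\infty$ taken at fixed time. Several questions remain open.

- Does Result I extend to spacetimes with ergoregions or horizons, where the Killing vector is not everywhere timelike?
- Are there long-lived localized solutions that are not stationary?
- What is the nonlinear outcome of the growth (24)? In particular, does it drive the field out of the region $\phi_1^2\ge\phi_2^2$?
- Can the large amplitudes required by (27) be reconciled with the low cutoff imposed by phantom vacuum decay [26]?
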